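# Tight Competitive Ratios for Online Round-UFP and Online Path Coloring in Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two generalizations of online interval coloring. In online Round-UFP, jobs with demands arrive on a path with $m$ capacitated edges, and each job must be assigned at once to a copy (round) of the path. In online path coloring, paths arrive in an $n$-vertex tree, and paths that share an edge must receive different colors. In both problems the goal is to use few rounds or colors.

For Round-UFP, the best known bounds on the competitive ratio were $\Omega(\log\log m)$ and $O(\log m)$. We show that the ratio is $\Theta(\log m/\log\log m)$, for deterministic and for randomized algorithms. For path coloring in trees, we show that the randomized competitive ratio is $\Theta(\log n/\log\log n)$, where the known bounds were $\Omega(\log\log n)$ and $O(\log n)$. The same tight bound holds for the asymptotic ratio of deterministic algorithms.

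## 1 Introduction

Intervals that arrive online can be colored with at most three times the optimal number of colors [12]. This guarantee is lost if the line has non-uniform capacities, or if it is replaced by a tree. In this paper we determine how much is lost.

In both of our problems the network is known in advance, and jobs arrive one at a time. Each job $j$ specifies a path $P_j$ with at least one edge. It must be given a color before the next job arrives, and the color cannot be changed.

In *online Round-UFP*, also called online capacitated interval coloring, the network is a path with edges $e_1,\dots,e_m$ and capacities $c_e\in\mathbb N$. Job $j$ has a demand $d_j\in\mathbb N$. A color class, or *round*, is feasible if on every edge $e$ its jobs have total demand at most $c_e$. In *online path coloring*, the network is a tree with $n$ vertices, and the jobs of each color must be edge-disjoint. In both cases we minimize the number of colors. Both problems model wavelength assignment in optical networks, where a connection must be set up without knowledge of later ones.

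Epstein, Erlebach and Levin [7] gave a constant-competitive algorithm for Round-UFP under the no-bottleneck assumption, which says that no demand exceeds the smallest capacity. Without it, they proved deterministic lower bounds of $\Omega(\log\log m)$ and $\Omega(\log\log\log c_{\max})$, where $c_{\max}$ is the largest capacity. The best algorithm we know of is due to Jahanjou, Kantor and Rajaraman [10] and has ratio $O(\min\{\log m,\log\log c_{\max}\})$. Thus the gap is exponential in both parameters.

For trees, Bartal and Leonardi [4] gave an $O(\log n)$-competitive algorithm and a deterministic lower bound of $\Omega(\log n/\log\log n)$. For randomized algorithms, Leonardi and Vitaletti [13] proved a lower bound of $\Omega(\log\log n)$ and left open how much randomization can help. We are not aware of later improvements.

### 1.1 Our Contributions

Our starting point is the offline $O(\log\log m)$-approximation for Round-UFP of Kar, Khan and Wiese [11]. Building on [5, 10], they draw each large job as a rectangle pushed up against the capacity profile, which turns packing into coloring. They then scatter the rectangles at random, bound the congestion everywhere by a union bound, and finish with a general-purpose coloring algorithm. We use the rectangles for both of our bounds on Round-UFP, and random scattering for our algorithm on trees.

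First, we give one random instance that can be realized both by such rectangles and by paths in a tree. It yields lower bounds of $\Omega(\log m/\log\log m)$ and $\Omega(\log n/\log\log n)$. They hold for randomized algorithms, and even if an additive term is allowed. As in [4], a new job uses up one of two similar parts of the network. The new feature is that many such jobs are lined up in front of the remaining parts, which allows us to analyze each color on its own.

Second, we give a deterministic $O(\log m/\log\log m)$-competitive algorithm for Round-UFP. The standard approach decomposes the instance into logarithmically many levels and spends a separate palette on each. We instead use a decomposition of large degree and let different levels share palettes. This is possible because a rectangle under the capacity profile is either tall, and then easy to color, or has a low-capacity edge nearby, which shields it from most longer jobs.

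Third, we give a randomized $O(\log n/\log\log n)$-competitive algorithm for trees. Here a job needs a color that is unused in *two* subtrees. We let each subtree reserve a random row and a random column of a grid of colors. We also derandomize this algorithm at the cost of an additive term.

| Problem | Algorithms | Previous bounds | New bounds |
|---|---|---|---|
| Round-UFP | deterministic | $\Omega(\log\log m)$ [7], $O(\log m)$ [10] | $\Theta(\log m/\log\log m)$ |
| Round-UFP | randomized | $O(\log m)$ [10] | $\Theta(\log m/\log\log m)$ |
| Trees | randomized | $\Omega(\log\log n)$ [13], $O(\log n)$ [4] | $\Theta(\log n/\log\log n)$ |
| Trees | deterministic, asymptotic | $O(\log n)$ [4] | $\Theta(\log n/\log\log n)$ |

*Table 1: Overview of our results. The bounds in the first three rows hold for both the absolute and the asymptotic ratio.*

Two gaps remain. On trees, we do not improve the bounds of [4] on the *absolute* ratio of deterministic algorithms. For Round-UFP in terms of $c_{\max}$ alone, our lower bound is $\Omega(\log\log c_{\max}/\log\log\log c_{\max})$, which is a factor $\log\log\log c_{\max}$ below the upper bound of [10].

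### 1.2 Other Related Work

For uniform capacities, Adamy and Erlebach [1] gave the first constant-competitive algorithm for Round-UFP, and the ratio was later reduced to 10 [3]. Offline path coloring in trees has a $3/2$-approximation [15].

Online coloring of forests requires logarithmically many colors [8], also with randomization [2], and First-Fit has logarithmic ratio on inductive graphs [9]. These lower bounds do not apply directly to our problems, where the network is fixed in advance and each job reveals its position in it.

The conflict rule in our lower bound is that of max point-tolerance graphs [6]. The use of a row and a column to make any two sets intersect is familiar from quorum systems [14].

## 2 Preliminaries

Let $OPT$ be the optimal offline number of colors. An algorithm is *$\rho$-competitive* if it uses at most $\rho\cdot OPT$ colors in expectation on every fixed sequence of jobs. Thus the adversary is oblivious. An algorithm is *asymptotically $\rho$-competitive* if this holds up to an additive term that depends only on the network. Logarithms are binary.

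In Round-UFP, let $b_j:=\min_{e\in P_j}c_e$ be the *bottleneck capacity* of job $j$. We assume $d_j\le b_j$ and call $s_j:=b_j-d_j$ the *slack* of $j$. The *top-drawn rectangle* of $j$ is
$$R_j:=P_j\times(s_j,b_j],$$
where $P_j$ is viewed as a set of edges.

**Lemma 1.** Jobs with pairwise disjoint rectangles form a feasible round.

*Proof.* The jobs that use an edge $e$ have disjoint intervals $(s_j,b_j]\subseteq(0,c_e]$, of lengths $d_j$. ∎

We use the following result throughout.

**Theorem 2 ([12]).** There is a deterministic online algorithm that colors intervals so that intersecting intervals get different colors. It uses only the colors $1,\dots,3\omega-2$, where $\omega$ is the largest number of intervals with a common point. It need not know $\omega$.

## 3 Lower Bounds

We first describe an abstract random instance, and then realize it in both problems.

Fix an integer $r\ge2$. A *block of level $0$* is a single position. For $k\ge1$, a *block of level $k$* consists of $2r$ consecutive blocks of level $k-1$, its *children*. They are grouped from left to right into $r$ consecutive *pairs*. We take one block of level $r$, with positions $1,\dots,(2r)^r$.

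In each pair, a fair coin will declare one child *closed* and the other *open*. A *probe* of a block is a random position in it. At level $0$ it is the only position. At a higher level, we pick a uniformly random pair and take a probe of its open child.

We handle the blocks of levels $1,\dots,r$ in order of increasing level. For a block $X$ and for $i=1,\dots,r$ in turn, we toss the coin of pair $i$ and then issue the *$i$-th request of $X$*:

- its *center* is a fresh probe of the closed child of pair $i$;
- its *range* is the union of the pairs $i,\dots,r$ of $X$.

The level of a request is the level of its block. Two requests *conflict* if the center of each lies in the range of the other.

**Lemma 3.** Distinct requests of the same level do not conflict. A request conflicts with a request of lower level if and only if its center lies in the range of the latter. The conflict graph is a forest.

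*Proof.* Requests of different blocks of one level have disjoint ranges. Within a block, the center of the $i$-th request is outside the range of the $i'$-th for $i<i'$.

Let $q$ be a request, and let $Y$ be the closed child from which its center was drawn. Suppose that this center lies in a block $X'$ of lower level than $q$. Then $X'\subseteq Y$, and $Y$ is contained in the range of $q$. So the range of $q$ contains the centers of all requests of $X'$, which proves the second claim.

Moreover, all blocks strictly inside $Y$ that contain the center of $q$ are open. Hence $Y$ is the smallest closed block containing $X'$, and so $X'$ determines $q$. Therefore every request conflicts with at most one request of higher level, and there is no cycle. ∎

Let $L\ge1$ be an integer. Each request is presented as $L$ consecutive copies. Copies of the same request, and copies of conflicting requests, must get different colors. By Lemma 3, $2L$ colors suffice offline.

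Fix a deterministic online algorithm and one color. Call a request *marked* if one of its copies gets this color. Let $a_k$ be the expected fraction of the requests of level $k$ that are marked. The key property of the instance is that one color cannot be useful on many levels.

**Lemma 4.** We have $\sum_{k=1}^r a_k\le2$.

*Proof.* Consider a block $X$ at the moment when its last request has been colored. Let $f(X)$ be the probability that a fresh probe of $X$ avoids the ranges of all marked requests of $X$ and of its sub-blocks. For blocks of level $0$ let $f(X)=1$.

Fix a block $X$ of level $k\ge1$, and condition on everything that happens before its first coin is tossed. This fixes $f(Y)$ for all children $Y$. Let $\mu_i$ be the average of $f$ over the two children in pair $i$. Let $E_i$ be the event that none of the first $i-1$ requests of $X$ is marked. It is determined before the $i$-th coin is tossed.

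By Lemma 3, the $i$-th request can be marked only if its center avoids all marked ranges of lower levels. Given the history before the $i$-th coin, this has probability $\mu_i$. Let $N(X)$ be the number of marked requests of $X$. Counting the first marked request separately, we get
$$\mathbb E[N(X)]\le 1+\sum_{i=1}^r(1-\Pr[E_i])\,\mu_i .$$

If $E_i$ fails, then all of pair $i$ lies in a marked range. Hence $f(X)\le\frac1r\sum_i \mathbf 1[E_i]\,f(O_i)$, where $O_i$ is the open child of pair $i$. The $i$-th coin is independent of $E_i$, so
$$\mathbb E[f(X)]\le\frac1r\sum_{i=1}^r\Pr[E_i]\,\mu_i .$$

Together these give
$$\mathbb E\Big[\frac{N(X)}r+f(X)\Big]\le\frac1r+\frac1r\sum_{i=1}^r\mu_i .$$
The last term is the average of $f$ over the children of $X$. Let $F_k$ be the expected average of $f$ over all blocks of level $k$. Removing the conditioning and averaging over $X$ yields $a_k+F_k\le 1/r+F_{k-1}$. We sum over $k$ and use $F_0=1$ and $F_r\ge0$. ∎

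**Lemma 5.** For every randomized online algorithm there is an outcome of the instance on which it uses at least $rL/8$ colors in expectation.

*Proof.* By averaging, it suffices to bound the expectation for a deterministic algorithm on the random instance. Number the colors in order of first use, let $Z$ be the number of colors used, and let $K=\lfloor rL/4\rfloor$.

Sum the marked fractions over all $r$ levels and over the colors $1,\dots,K$. If $Z\le K$, every request is marked by exactly $L$ of these colors, so the sum is $rL$. By Lemma 4 its expectation is at most $2K\le rL/2$. Hence $\Pr[Z\le K]\le1/2$, and $\mathbb E[Z]\ge rL/8$. ∎

We now realize the requests as top-drawn rectangles. Take a path with one edge $e_p$ of capacity $3^p$ for each position $p$. A request with center $p$ and range $[a,z]$ becomes a job with path $e_p,\dots,e_z$ and demand $3^p-3^{a-1}$. Its rectangle is $\{e_p,\dots,e_z\}\times(3^{a-1},3^p]$.

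**Lemma 6.** A set of these jobs is a feasible round if and only if it contains no two copies of the same request or of conflicting requests.

*Proof.* Consider jobs with parameters $(p,a,z)$ and $(p',a',z')$, where $p'\le p$. Their paths meet if and only if $p\le z'$ and $p'\le z$. Their vertical intervals meet if and only if $a\le p'$ and $a'\le p$. So the rectangles intersect exactly when each center lies in the other range. Lemma 1 gives the "if" direction.

Conversely, if the rectangles intersect, then both jobs use $e_p$ and $a,a'\le p'$. Their total demand is $3^p+3^{p'}-3^{a-1}-3^{a'-1}>3^p$. ∎

Next, we realize the requests in a tree. The tree of a block of level $0$ is a single leaf. The tree of a block $X$ of higher level has a *spine* $v_0,\dots,v_r$, with root $v_0$. The roots of the two trees of pair $i$ are attached as children of $v_i$. The $i$-th request of $X$ becomes the path from $v_{i-1}$ down to its center. The whole tree has at most $2(2r)^r$ vertices.

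**Lemma 7.** The paths of two distinct requests share an edge if and only if the requests conflict.

*Proof.* Two downward paths share an edge if and only if one contains the first edge of the other. The first edge of a request is a spine edge of its block, and the leaves below that edge form its range. All other spine edges on its path belong to lower levels. Hence a path contains the first edge of another request exactly when that request has lower level and its range contains the center of the path. Now apply Lemma 3. ∎

In both realizations $OPT\le 2L$, so Lemma 5 gives a ratio of at least $r/16$. Since $L$ can be arbitrarily large while the network stays fixed, an additive term does not help. We choose $r$ as large as the size of the network permits and pad the network with unused edges. In the first realization, before padding, $c_{\max}=3^{(2r)^r}$. This yields our lower bounds.

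**Theorem 8.** Every randomized online algorithm has asymptotic competitive ratio $\Omega(\log m/\log\log m)$ for Round-UFP, and $\Omega(\log n/\log\log n)$ for path coloring in trees. For Round-UFP with capacities at most $c_{\max}$, the ratio is $\Omega(\log\log c_{\max}/\log\log\log c_{\max})$.

## 4 Algorithm for Round-UFP

In this section we match the lower bound for Round-UFP. As in [10, 11], we call a job *small* if $d_j\le b_j/4$ and *large* otherwise, and we use separate rounds for the two kinds. The next two lemmas are known. For completeness we prove them in Appendix A.

**Lemma 9 (cf. [7, 10]).** The small jobs can be packed online, deterministically, into $O(OPT)$ rounds.

Let $\omega$ be the largest number of rectangles of large jobs that have a common point.

**Lemma 10 (cf. [5]).** We have $\omega\le 8\cdot OPT$.

By Lemma 1, it remains to color the large jobs so that intersecting rectangles get different colors. We use *palettes*, which are disjoint copies of the color set $\{1,2,\dots\}$. From each palette we will use at most $3\omega$ colors.

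Let $B:=\max\{2,\lceil\sqrt{\log m}\,\rceil\}$ and $H:=\lceil\log_B m\rceil$. Pad the path to $B^H$ edges of arbitrary capacity, and build a complete $B$-ary tree of height $H$ on these edges. We identify each node with the subpath formed by its leaves. For a large job $j$, let $C_j$ be the lowest node that contains $P_j$.

We call $j$ *tall* if all edges of $C_j$ have capacity greater than $s_j$. Otherwise $C_j$ contains an edge of capacity at most $s_j$, which we call a *wall* of $j$. A wall is not on $P_j$. We call $j$ *right-walled* if it has a wall to the right of $P_j$, and *left-walled* otherwise. The three types use different palettes.

**Lemma 11.** The tall jobs can be colored online with $H+1$ palettes.

*Proof.* Fix a node $C$ and let $y$ be its smallest capacity. Every tall job with $C_j=C$ satisfies $s_j<y\le b_j$. So the rectangles of these jobs all meet the horizontal line at height $y$, and at most $\omega$ of their paths share an edge. We apply Theorem 2 to these paths. Nodes of the same depth are disjoint, so they can share one palette. ∎

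Now consider the right-walled jobs. The wall restricts which other rectangles can reach such a job.

**Lemma 12.** If $i$ is right-walled and $R_i\cap R_j\ne\emptyset$, then the last edge of $P_j$ lies in $C_i$.

*Proof.* Since the rectangles intersect, $b_j>s_i$. Hence $P_j$ contains no wall of $i$. As $P_j$ meets $P_i$, its last edge lies between the first edge of $P_i$ and a wall to the right of $P_i$. Both of these edges belong to $C_i$. ∎

For a right-walled job $j$, the node $C_j$ is not a leaf, and $P_j$ meets at least two of its children. The *address* $u(j)$ is the child of $C_j$ that contains the last edge of $P_j$. Note that $P_j$ also contains the first edge of $u(j)$.

Before any job arrives, we give each non-root node a label from $\{1,\dots,H+B-1\}$. We require that siblings have different labels, and that every node has a label different from those of its proper ancestors. This can be done top-down, because the $B$ children of a node have at most $H-1$ labels to avoid.

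**Lemma 13.** The right-walled jobs can be colored online with $H+B-1$ palettes.

*Proof.* All jobs with address $u$ use the first edge of $u$. So at most $\omega$ of their intervals $(s_j,b_j]$ have a common point. For each $u$ separately, we apply Theorem 2 to these intervals, using the palette given by the label of $u$.

Suppose that $R_i\cap R_j\ne\emptyset$. If $u(i)=u(j)$, the two jobs get different colors by Theorem 2. Otherwise we show that their palettes differ. The nodes $C_i$ and $C_j$ intersect, so we may assume $C_i\subseteq C_j$.

If $C_i=C_j$, then $u(i)$ and $u(j)$ are siblings. If $C_i\subsetneq C_j$, then by Lemma 12 the child of $C_j$ that contains $C_i$ is $u(j)$. Hence $u(j)$ is a proper ancestor of $u(i)$. In both cases the labels differ. ∎

The left-walled jobs are handled symmetrically. In total we use fewer than $3H+2B$ palettes, and $H+B=O(\log m/\log\log m)$. With Lemmas 9 and 10 and Theorem 8, we obtain the following.

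**Theorem 14.** Online Round-UFP has a deterministic $O(\log m/\log\log m)$-competitive algorithm. This is optimal up to a constant factor, even among randomized algorithms and for the asymptotic ratio.

## 5 Algorithms for Path Coloring in Trees

The *load* of a sequence of jobs is the largest number of them that use one edge. It is a lower bound on $OPT$. We first assume that we know an upper bound $L$ on the load.

We root the tree and use its heavy path decomposition [16]. That is, we join each inner vertex to a child with the largest subtree, which partitions the vertices into *chains*. The *entry edge* of a non-root chain connects its highest vertex to the parent of that vertex. The entry edges make the chains into a rooted tree $\mathcal T$.

The *rank* of a chain is $\lfloor\log s\rfloor$, where $s$ is the number of vertices in the subtree of its highest vertex. Ranks lie between $0$ and $D:=\lfloor\log n\rfloor$, and they strictly decrease from parent to child in $\mathcal T$.

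The chains visited by a job $j$ form a path in $\mathcal T$. Let $\mathrm{top}(j)$ be the highest of them. The others form at most two descending paths, the *legs* of $j$, which start at distinct children of $\mathrm{top}(j)$. We use two facts.

- **(F1)** Each chain lies on a leg of at most $L$ jobs, since all these jobs use its entry edge.
- **(F2)** If two jobs share an edge, then they have the same top, or the top of one lies on a leg of the other. This holds because their paths in $\mathcal T$ intersect.

We may assume $D\ge2^{11}$, as otherwise $n$ is bounded and it suffices to give each job its own color. Let
$$h:=\Big\lfloor\frac{\log D}{11}\Big\rfloor,\qquad \beta:=2^h,\qquad q:=\beta^5,\qquad\Delta:=\beta^6 .$$
A job is *steep* if every chain on its legs has rank at most $\mathrm{rank}(\mathrm{top}(j))-h$. Otherwise it is *gentle*. We use separate colors for the two kinds.

### 5.1 Steep jobs

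**Lemma 15.** The steep jobs can be colored online, deterministically, with $8L(D/h+1)$ colors.

*Proof.* Consider the steep jobs with a given top $A$. If two of them share an edge, they share an edge of $A$ or the entry edge of a child of $A$. In particular, they share a vertex of $A$.

Each job that uses an edge of $A$ visits an interval of vertices of $A$, and each vertex lies in at most $2L$ of these intervals. So Theorem 2 colors these jobs with $6L$ colors. Each remaining job uses one or two entry edges of children of $A$, and thus shares an edge with fewer than $2L$ other remaining jobs. First-Fit colors them with $2L$ further colors.

We let all chains with the same value of $\lfloor\mathrm{rank}/h\rfloor$ use the same $8L$ colors. By (F2), two steep jobs with different tops that share an edge have tops whose ranks differ by at least $h$. So they get different colors. ∎

### 5.2 Gentle jobs

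Gentle jobs cannot accumulate at a single chain.

**Lemma 16.** Each chain is the top of at most $\beta L$ gentle jobs.

*Proof.* Let the chain have rank $k$. A gentle job with this top has on one of its legs a child of rank at least $k-h+1$. The subtrees of these children are disjoint and have at least $2^{k-h+1}$ vertices each, out of fewer than $2^{k+1}$ in total. So there are at most $\beta$ such children, and we apply (F1). ∎

A *cluster* is a maximal connected set of chains in $\mathcal T$ with the same value of $\lfloor\mathrm{rank}/\Delta\rfloor$. The clusters form a rooted tree of depth at most $\lfloor D/\Delta\rfloor$. Let $Q_j$ be the cluster of $\mathrm{top}(j)$. The *exits* of $j$ are the child clusters of $Q_j$ that its legs enter. There are at most two, and we order them arbitrarily. By (F1), each cluster is an exit of at most $L$ jobs.

We use $4L$ disjoint *groups* of colors, each of size $K:=q^2+2q\lfloor D/\Delta\rfloor$. Before any job arrives, we do the following independently for each group $g$, from the root cluster downward.

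1. At the root cluster, all $K$ colors of $g$ are *available*.
2. Each cluster $Q$ arranges $q^2$ of its available colors in a $q\times q$ *grid*.
3. Each child cluster $Q'$ of $Q$ *reserves* a row and a column of this grid, uniformly and independently at random. The colors available at $Q'$ are those available at $Q$, except for this row and this column.

Each step down removes fewer than $2q$ colors, so step 2 is always possible. When a gentle job $j$ arrives, we proceed as follows.

1. Choose a group $g$ uniformly among those not chosen by any earlier gentle job that has an exit in common with $j$. At least $2L$ groups qualify.
2. Choose a *cell* in the grid of $Q_j$ for group $g$. Its row is the row reserved by the first exit of $j$, and its column is the column reserved by the second exit. If an exit does not exist, draw the corresponding coordinate uniformly at random.
3. *Reject* $j$ if some earlier gentle job $i$ with $Q_i=Q_j$ shares an edge with $j$ and chose the same group and cell. Otherwise *accept* $j$ and give it the color in this cell.

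Rejected jobs are colored by First-Fit with a separate set of colors.

**Lemma 17.** Accepted jobs that share an edge get different colors. They use at most $12LD/\beta$ colors in total.

*Proof.* Let $i$ and $j$ be accepted, share an edge, and have the same group. If $Q_i=Q_j$, their cells differ by step 3. Otherwise, by (F2), we may assume that $\mathrm{top}(i)$ lies on a leg of $j$. Then $Q_i$ is an exit of $j$ or a descendant of one. The color of $j$ lies in a row or column reserved by that exit, so it is not available at $Q_i$.

Since $\beta^{11}\le D$, the number of colors is at most $4LK\le4L(\beta^{10}+2D/\beta)\le12LD/\beta$. ∎

**Lemma 18.** Conditioned on the groups and cells of all earlier gentle jobs, a gentle job $j$ is rejected with probability at most $\beta^{-3}$.

*Proof.* Let $g$ be a group that qualifies in step 1. No earlier gentle job has chosen $g$ and shares an exit with $j$. So the rows and columns reserved for $g$ by the exits of $j$ have not influenced any earlier choice of a group or cell. Hence the pair (group, cell) of $j$ is uniform over at least $2Lq^2$ possibilities.

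We count the gentle jobs $i$ with $Q_i=Q_j$ that share an edge with $j$. Job $j$ visits at most $2\Delta-1$ chains of $Q_j$, and by Lemma 16 these are the tops of at most $(2\Delta-1)\beta L$ gentle jobs. By (F2), every other such job $i$ has $\mathrm{top}(j)$ on a leg, and by (F1) there are at most $L$ of those. So at most $2\Delta\beta L$ pairs lead to rejection. The probability is at most $\Delta\beta/q^2=\beta^{-3}$. ∎

Thus the rejected jobs are sparse, and a union bound shows that this holds everywhere at once.

**Lemma 19.** First-Fit uses $O(LD/h)$ colors in expectation for the rejected jobs.

*Proof.* Let $t:=\lceil6LD/h\rceil$, and fix a path in $\mathcal T$ that starts at the root. By Lemma 16, at most $N:=2D\beta L$ gentle jobs have their top on this path. By Lemma 18, the probability that $t$ or more of them are rejected is at most
$$\binom Nt\beta^{-3t}\le\Big(\frac{eN}{t\beta^3}\Big)^t\le\Big(\frac{eh}{3\beta^2}\Big)^t\le\beta^{-t}\le2^{-6D}\le n^{-3}.$$
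There are at most $n$ such paths. So with probability at least $1-n^{-2}$, each of them contains the tops of fewer than $t$ rejected jobs.

Assume that this holds. The chains visited by a job lie on two such paths. By (F1) and (F2), each rejected job then shares an edge with fewer than $2t+L$ other rejected jobs, and First-Fit uses at most $2t+L$ colors. In the remaining case it uses at most $nL$ colors, since there are at most $nL$ jobs. The expectation is at most $2t+2L$. ∎

By Lemmas 15, 17 and 19, we use $O(LD/h)=O(L\log n/\log\log n)$ colors in expectation.

If $L$ is unknown, we start with $L=1$. Whenever a new job would raise the load above $L$, we double $L$ and restart with fresh colors and fresh randomness. The resulting phases depend only on the input, and the values of $L$ sum to at most $4\cdot OPT$. Together with Theorem 8, this gives the following.

**Theorem 20.** Online path coloring in trees has a randomized $O(\log n/\log\log n)$-competitive algorithm. This is optimal up to a constant factor, even for the asymptotic ratio.

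Finally, if the load is large, we can replace the random choices by running many seeds side by side. The proof is in Appendix A. It does not provide an efficient way to find the seeds.

**Theorem 21.** Online path coloring in trees has a deterministic algorithm that uses at most $O(\log n/\log\log n)\cdot OPT+n^{O(1)}$ colors. Hence the deterministic asymptotic competitive ratio is $\Theta(\log n/\log\log n)$.

## A Omitted Proofs

### A.1 Proof of Lemma 9

We use the deterministic $O(1)$-competitive algorithm for Round-UFP with uniform capacities [1, 3]. Let $J_k$ be the set of small jobs with $2^k\le b_j<2^{k+1}$. Their demands are below $2^{k-1}$. We run this algorithm on each $J_k$ with uniform capacity $2^{k-1}$, and for each $t$ we merge the $t$-th rounds of all runs. An edge $e$ is used only by classes with $2^k\le c_e$, and the values $2^{k-1}$ of these classes sum to less than $c_e$. So the merged rounds are feasible.

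It remains to show that each uniform instance has optimum $O(OPT)$. A job of $J_k$ that uses $e$ also uses the nearest edge of capacity below $2^{k+1}$ to the left or to the right of $e$, possibly $e$ itself. So the total demand of $J_k$ on $e$ is at most $2^{k+2}\cdot OPT$.

Hence at most $16\cdot OPT$ jobs of $J_k$ with demand above $2^{k-2}$ use any one edge, and interval coloring packs these jobs into $16\cdot OPT$ rounds. We pack the others by First-Fit in order of their left endpoints. A round refuses such a job only if it already carries demand above $2^{k-2}$ on the job's first edge. So another $16\cdot OPT$ rounds suffice. ∎

### A.2 Proof of Lemma 10

Fix a point $(e,y)$ and a feasible round. Consider the large jobs of this round whose rectangles contain $(e,y)$, and choose for each an edge of minimum capacity on its path.

Among the jobs whose chosen edge is $e$ or lies to the left of $e$, let $j$ be one whose chosen edge is closest to $e$. All the others among them use this edge, so their total demand is at most $s_j<y$. Each of them has demand $d_i>b_i/4\ge y/4$, so there are at most three besides $j$. The right side is symmetric. Thus each round of an optimal solution contributes at most 8 rectangles containing $(e,y)$. ∎

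### A.3 Proof of Theorem 21

Let $\Lambda:=2n^2$. By Section 5, there is a randomized algorithm that uses at most $\rho\Lambda$ colors in expectation on every sequence of load at most $\Lambda$, where $\rho=O(\log n/\log\log n)$. Such a sequence has at most $M:=n\Lambda$ jobs, so it never receives more than $M$ colors. There are at most $n^{2(M+1)}$ such sequences.

Draw $g_0$ independent seeds for this algorithm. For a fixed sequence, Hoeffding's inequality shows that the average number of colors over the seeds exceeds $(\rho+1)\Lambda$ with probability at most $\exp(-2g_0/n^2)$. By a union bound, for some $g_0=O(n^5\log n)$ there are seeds whose average is at most $(\rho+1)\Lambda$ on every such sequence. We fix these seeds.

Suppose that we know a bound $L$ on the load that is a multiple of $L_0:=g_0n^2$. We run $g:=L/n^2$ copies of the algorithm on disjoint color sets, using each seed equally often. For each pair of endpoints, we divide the jobs with these endpoints into consecutive batches of size $g$. When the first job of a batch arrives, we present one virtual job with the same path to all $g$ copies. The $s$-th job of the batch receives the color that the $s$-th copy gave to this virtual job.

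Two jobs of the same color come from different batches and from the same copy, so they are edge-disjoint. Each pair of endpoints has at most one incomplete batch, so the virtual load is at most $L/g+n^2=\Lambda$. Therefore we use at most $g(\rho+1)\Lambda=2(\rho+1)L$ colors.

We start with $L=L_0$ and double as in Section 5. The values of $L$ sum to at most $4\cdot OPT+2L_0$, which gives the claimed upper bound. The lower bound is Theorem 8. ∎
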